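\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title{On triple collisions and the complex logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G17, 60G44; secondary 60J60}
\keywords{Triple collision, rank-based diffusion, Tanaka formula, harmonic function, Atlas model}

\begin{abstract}
We give short proofs of the criteria of Ichiba and Karatzas for the absence and the presence of triple collisions among Brownian particles. Their theorem on rank-based systems is obtained in the sharp form due to Sarantsev, for all concave sequences of variances. The proof describes a cluster of any size by its top particle, its bottom particle and the average of the others, and applies It\^o's formula to the logarithm of one complex linear combination of these three. It uses no result about reflected Brownian motion. It also extends a four-particle criterion of Bruggeman and Sarantsev to any number of particles.
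\end{abstract}

\maketitle

\section{Introduction}

Three independent standard Brownian motions on the line do not meet at any positive time. The reason is that their relative positions form a planar Brownian motion, and $\log|z|$ is harmonic in the punctured plane. This reasoning breaks down when the coefficients depend on the positions. Bass and Pardoux \cite{BP} constructed a nondegenerate diffusion with piecewise constant coefficients that hits the origin of $\R^n$.

Let $n\ge3$, and let $X(\cdot)$ be a weak solution of
\begin{equation}\label{sde}
X(t)=x_0+\int_0^t\mu(X(s))\,ds+\int_0^t\sigma(X(s))\,dW(s),\qquad 0\le t<\infty,
\end{equation}
where $W(\cdot)$ is an $n$-dimensional Brownian motion. Our standing assumptions are that $\mu(\cdot)$ and $\sigma(\cdot)$ are bounded and measurable, and that $A(\cdot):=\sigma(\cdot)\sigma'(\cdot)$ is uniformly positive-definite. A \emph{triple collision} occurs at time $t$ if $X_i(t)=X_j(t)=X_k(t)$ for three distinct indices.

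Ichiba and Karatzas \cite{IK} proved three propositions about such collisions. The first two concern general coefficients and come from a comparison with Bessel processes. The third, which is the hardest, concerns systems in which the particle of rank $k$ has variance $\sigma_k^2$. It excludes triple collisions when $k\mapsto\sigma_k^2$ is linear, or when $n=3$ and this sequence is concave. Our main aim is a simple proof of that third result. We prove the first two as well, and keep the numbering of \cite{IK}. The tools are the formulas of It\^o and Tanaka and the theorem of Girsanov; see \cite[Chapter 3]{KS}.

Section~\ref{sec:first} treats general coefficients. Section~\ref{sec:second} shows that a cluster of rank-based particles cannot collapse to a point if its interior variances are, on average, at least as large as its two extreme ones. Section~\ref{sec:app} applies this to prove Proposition~\ref{p3} and to study the Atlas model. The remaining proofs are in the Appendix. Proposition~\ref{p3} needs nothing from Section~\ref{sec:first} except Lemma~\ref{lm:mck}.

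The earlier proofs for rank-based systems go through reflected Brownian motion. In \cite{IK}, the gaps between ranked particles are identified with such a process by means of the local time formula of Banner and Ghomrasni \cite{BG}. The conclusion then comes from the nonattainability theorems of Varadhan and Williams \cite{VW} and Williams \cite{W}. Ichiba, Karatzas and Shkolnikov \cite{IKS} showed that concavity is necessary. They also showed, by an induction starting from \cite{VW}, that concavity of $(0,\sigma_1^2,\dots,\sigma_n^2,0)$ is sufficient; this does not cover all linear sequences. Sarantsev \cite{S} proved that concavity itself is sufficient, by combining \cite{W} with a comparison theorem for reflected processes. Collisions of higher order are studied in \cite{BS,IS}.

Several of our ingredients are borrowed. The test function $\log r+\mathrm{const}\cdot\theta$ is the one used in the critical case of \cite{VW}; see also Rogers \cite{R} for analytic functions in problems of oblique reflection. Lemma~\ref{lm:mck} is the argument usually credited to McKean \cite{M}. The passage to a maximal cluster, followed from a rational time, is taken from Ichiba and Sarantsev \cite[Section 2]{IS}. The step that appears to be new is to average the interior particles of the cluster. The same planar function then works for clusters of every size, and this replaces the multidimensional theorem of \cite{W}.

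\section{General coefficients}\label{sec:first}

\subsection{The setting}

We use the functions introduced in \cite{IK}. Let $B$ be the symmetric matrix of the quadratic form
\[
s^2(x):=(x_1-x_2)^2+(x_2-x_3)^2+(x_3-x_1)^2=x'Bx,
\]
and let $\mathcal Z:=\{x\in\R^n: x_1=x_2=x_3\}$. For $x\notin\mathcal Z$ put
\[
Q(x):=\frac{x'BA(x)Bx}{x'Bx},\quad
\widetilde R(x):=\frac{\tr(A(x)B)}{Q(x)},\quad
R(x):=\widetilde R(x)+\frac{2x'B\mu(x)}{Q(x)}.
\]
Since $B^2=3B$, we have $Q\ge c_0:=3\inf_{x\notin\mathcal Z}\lambda_{\min}(A(x))>0$. Until $X(\cdot)$ hits $\mathcal Z$, the process $S:=s^2(X)$ satisfies
\begin{equation}\label{dS}
dS=Q\widetilde R\,dt+2X'B\,dX=QR\,dt+2X'B\sigma\,dW,\qquad d\langle S\rangle=4QS\,dt,
\end{equation}
with all coefficients evaluated at $X(t)$.

\subsection{Integrals with respect to the particles}

Every proof of absence of collisions below ends with the following standard fact, which also disposes of the drift. It is proved in Section~\ref{a:mck}.

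\begin{lm}\label{lm:mck}
Fix $q\ge0$, and let $\tau$ be the first zero in $[q,\infty)$ of a continuous adapted process $\xi(\cdot)\ge0$. Let $H(\cdot)$ be a progressively measurable $\R^n$-valued process whose paths are bounded on compact subintervals of $[q,\tau)$. Then $N(t):=\int_q^tH'(s)\,dX(s)$ satisfies
\[
\PP\bigl(q<\tau<\infty\ \text{ and }\ N(t)\to-\infty\text{ as }t\uparrow\tau\bigr)=0.
\]
\end{lm}

\subsection{Absence and presence of collisions}

For $\delta<2$, put $\nu:=1-\delta/2$ and
\begin{equation}\label{kappa}
G(z):=\frac1{\Gamma(\nu)}\int_0^zw^{\nu-1}e^{-w}\,dw,\qquad
\kappa(T;y,\delta):=G\Bigl(\frac{y^2}{2T}\Bigr).
\end{equation}
Then $\kappa(T;y,\delta)$ is the probability that a Bessel process of dimension $\delta$, started at $y$, has not reached zero by time $T$ \cite{GY}. We shall use only the formula \eqref{kappa}. The next two results are proved in Section~\ref{a:p12}.

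\begin{prop}\label{p1}
If $\widetilde R\ge2$ on $\R^n\setminus\mathcal Z$ and $x_0\notin\mathcal Z$, then
\[
\PP\bigl(X_1(t)=X_2(t)=X_3(t)\text{ for some }t\ge0\bigr)=0.
\]
\end{prop}

\begin{prop}\label{p2}
If $\delta:=\sup_{x\notin\mathcal Z}R(x)<2$, then for all $x_0\in\R^n$ and $T>0$,
\[
\PP\bigl(X_1(t)=X_2(t)=X_3(t)\text{ for some }t\in[0,T]\bigr)\ge1-\kappa(c_0T;s(x_0),\delta).
\]
In particular, these three particles collide with probability one.
\end{prop}

\begin{rem}
When $\mu\equiv0$ we have $R=\widetilde R$, so Proposition~\ref{p2} contains both halves of \cite[Proposition 2]{IK}. The function $\kappa$ is defined in \cite[Lemma 2.1]{IK} as the same Bessel tail, but the formula printed there has $\delta$ where $\nu$ should be. The estimate is false with that misprint. Indeed, let $\mu\equiv0$ and $x_0\notin\mathcal Z$. Then $\delta>1$, because $Q$ is at most the larger of the two positive eigenvalues of $AB$. A tail of order $T^{-\delta}$ would make the hitting time $\tau$ of $\mathcal Z$ integrable, and optional stopping would give $Bx_0=\E[BX(\tau)]=0$, a contradiction.
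\end{rem}

\section{Rank-based coefficients}\label{sec:second}

\subsection{Top, bottom and interior of a cluster}

Rank the particles from the largest to the smallest; in a tie, the smaller index comes first. Let $r_i(t)$ be the rank of particle $i$ at time $t$, and fix positive constants $\sigma_1,\dots,\sigma_n$. In this section and the next, equation \eqref{sde} has the form
\begin{equation}\label{rank}
dX_i(t)=\mu_i(X(t))\,dt+\sigma_{r_i(t)}\,dW_i(t),\qquad i=1,\dots,n.
\end{equation}
Fix a set $J$ of $m\ge3$ indices, and define
\[
U:=\max_{i\in J}X_i,\qquad V:=\min_{i\in J}X_i,\qquad
Y:=\frac1{m-2}\Bigl(\sum_{i\in J}X_i-U-V\Bigr).
\]
Thus $U\ge Y\ge V$. Let $i^+(t)$ and $i^-(t)$ be the members of $J$ that come first and last in the ranking at time $t$. Define $M_1,M_2,M_3$, starting from zero, by
\begin{gather*}
dM_1:=\sum_{i\in J}\one_{\{i=i^+\}}\,dX_i,\qquad
dM_3:=\sum_{i\in J}\one_{\{i=i^-\}}\,dX_i,\\
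dM_2:=\frac1{m-2}\sum_{i\in J}\one_{\{i\ne i^+,\,i\ne i^-\}}\,dX_i.
\end{gather*}
At each time these three sums involve disjoint sets of particles, so their cross-variations vanish.

For continuous semimartingales $\eta_1,\eta_2$, Tanaka's formula for $(\eta_2-\eta_1)^+$ gives
\[
d(\eta_1\vee\eta_2)=\one_{\{\eta_1\ge\eta_2\}}\,d\eta_1+\one_{\{\eta_1<\eta_2\}}\,d\eta_2+d\Lambda
\]
with $\Lambda$ continuous and nondecreasing. Apply this successively to the $X_i$, $i\in J$, in increasing order of $i$, and to the $-X_i$ in decreasing order of $i$. We obtain continuous nondecreasing processes $K$ and $L$ with
\begin{equation}\label{tanaka}
dU=dM_1+dK,\qquad dV=dM_3-dL,\qquad dY=dM_2-\frac{dK-dL}{m-2}.
\end{equation}
We shall not need to know when $K$ and $L$ increase.

\subsection{A complex coordinate}

Fix a block of $m$ consecutive ranks $k,\dots,\ell$. While the particles of $J$ hold these ranks, the quadratic variations of $M_1,M_2,M_3$ grow at the constant rates
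\[
a:=\sigma_k^2,\qquad b:=\frac{\sigma_{k+1}^2+\dots+\sigma_{\ell-1}^2}{(m-2)^2},\qquad c:=\sigma_\ell^2.
\]
Put $\rho:=\sqrt{ab+bc+ca}$. The number $\zeta:=(b+\ii\rho)/(b+c)$ solves
\begin{equation}\label{zeta}
a+b(\zeta-1)^2+c\zeta^2=0.
\end{equation}
We follow the cluster through the complex process
\[
\Phi:=(U-Y)+\zeta\,(Y-V).
\]
It vanishes when all particles of $J$ coincide, and has positive real part at all other times. With $h:=m-1$ and $M:=M_1+(\zeta-1)M_2-\zeta M_3$, equation \eqref{tanaka} gives
\begin{equation}\label{dPhi}
d\Phi=dM+\frac{(h-\zeta)\,dK+(h\zeta-1)\,dL}{m-2}.
\end{equation}
By \eqref{zeta}, the complex-bilinear bracket $\langle\Phi,\Phi\rangle$ is constant on any interval during which $J$ holds the ranks $k,\dots,\ell$.

Our condition on the block is
\begin{equation}\label{avg}
\frac{\sigma_{k+1}^2+\dots+\sigma_{\ell-1}^2}{m-2}\ \ge\ \frac{\sigma_k^2+\sigma_\ell^2}2,
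\qquad\text{that is,}\qquad (m-2)b\ge\frac{a+c}2.
\end{equation}
It provides a harmonic function $\re(\gamma\log z)$ that is nondecreasing in both of the directions in which $K$ and $L$ push $\Phi$.

\begin{lm}\label{lm:sign}
Assume \eqref{avg}, and let $\gamma:=1+\ii(a-c)/(2h\rho)$. Then for every nonzero $z=u+\zeta v$ with $u,v\ge0$,
\[
\re\frac{\gamma(h-\zeta)}z\ge0\qquad\text{and}\qquad\re\frac{\gamma(h\zeta-1)}z\ge0.
\]
\end{lm}

The proof, in Section~\ref{a:sign}, consists of evaluating these expressions at $z=1$ and $z=\zeta$.

\subsection{Nonattainability}

\begin{lm}\label{lm:cluster}
Assume \eqref{avg}. Fix $q\ge0$ and let $\tau:=\inf\{t\ge q:U(t)=V(t)\}$. Then the event
\[
E(J,k,q):=\{q<\tau<\infty,\text{ and $J$ holds the ranks $k,\dots,\ell$ throughout }[q,\tau)\}
\]
has probability zero.
\end{lm}

\begin{proof}
On $[q,\tau)$ the process $\Phi$ stays in the open right half-plane. Using the principal logarithm, set
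\[
F:=\re(\gamma\log\Phi)=\log|\Phi|-(\operatorname{Im}\gamma)\arg\Phi.
\]
It\^o's formula gives
\[
dF=\re\Bigl(\frac\gamma\Phi\,d\Phi\Bigr)-\frac12\re\Bigl(\frac\gamma{\Phi^2}\,d\langle\Phi,\Phi\rangle\Bigr).
\]
On $E(J,k,q)$ the second term vanishes. In the first term, the contributions of $dK$ and $dL$ from \eqref{dPhi} are nonnegative by Lemma~\ref{lm:sign}. Hence, on this event,
\[
F(t)-F(q)\ \ge\ N(t):=\re\int_q^t\frac\gamma\Phi\,dM,\qquad q\le t<\tau.
\]
As $t\uparrow\tau$ we have $\Phi(t)\to0$ while $|\arg\Phi(t)|<\pi/2$. So $F(t)\to-\infty$, and therefore $N(t)\to-\infty$. But $N$ is an integral with respect to $X$ whose integrand is bounded by a constant times $1/|\Phi|$. Lemma~\ref{lm:mck}, with $\xi=|\Phi|$, completes the proof.
\end{proof}

The main result follows from this lemma, as we show in Section~\ref{sec:pf3}.

\begin{prop}\label{p3}
Suppose that the variances in \eqref{rank} are concave:
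\begin{equation}\label{concave}
\sigma_{j-1}^2+\sigma_{j+1}^2\le2\sigma_j^2,\qquad j=2,\dots,n-1.
\end{equation}
Then for every $x_0\in\R^n$, almost surely no triple collision occurs at any time $t>0$.
\end{prop}

\begin{rem}
Proposition 3 of \cite{IK} consists of two cases of this statement: equality throughout \eqref{concave}, and $n=3$. The general statement is due to Sarantsev \cite{S}. Condition \eqref{concave} cannot be weakened, by \cite[Theorem 1]{IKS}; we neither use nor reprove that converse.
\end{rem}

\section{Application}\label{sec:app}

\subsection{Proof of Proposition \ref{p3}}\label{sec:pf3}

Concavity gives $\sigma_j^2+\sigma_{k+\ell-j}^2\ge\sigma_k^2+\sigma_\ell^2$ for $k<j<\ell$. Averaging over $j$ shows that every block of at least three ranks satisfies \eqref{avg}. By Lemma~\ref{lm:cluster}, almost surely none of the countably many events $E(J,k,q)$ with rational $q$ occurs. Also, for $i\ne j$ the process $X_i-X_j$ has strictly increasing quadratic variation, so almost surely it does not vanish identically on any interval.

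Take a path with these two properties, and suppose that three particles meet at a time $t_0>0$. Let $J$ consist of \emph{all} the particles at the meeting point, and let $k,\dots,\ell$ be their ranks. The other particles are then strictly above or strictly below that point. By continuity, $J$ holds the ranks $k,\dots,\ell$ throughout some interval $[t_0-\varepsilon,t_0]$. By the second property and continuity, this interval contains a rational $q<t_0$ at which the particles of $J$ do not all coincide. Then $q<\tau\le t_0$, so $E(J,k,q)$ occurs. This is a contradiction. \qed

\subsection{The Atlas model}

In the Atlas model of an equity market \cite{F,BFK}, the log-capitalizations solve \eqref{rank} with drifts that depend only on rank. These drifts are bounded, so Proposition~\ref{p3} applies. The argument gives two further conclusions, for this model and for any other solution of \eqref{rank}.

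\subsubsection{Total collisions}

Instead of concavity, assume only the single inequality
\[
\frac{\sigma_2^2+\dots+\sigma_{n-1}^2}{n-2}\ \ge\ \frac{\sigma_1^2+\sigma_n^2}2.
\]
Then almost surely there is no $t>0$ with $X_1(t)=\dots=X_n(t)$. Indeed, for such a collision the argument of Section~\ref{sec:pf3} uses only $J=\{1,\dots,n\}$ and the block $1,\dots,n$. For $n=4$ the condition reads $\sigma_2^2+\sigma_3^2\ge\sigma_1^2+\sigma_4^2$. This case is due to Bruggeman and Sarantsev \cite[Theorem 1.3]{BS}, who note that they did not find a generalization to $n\ge5$.

\subsubsection{Simultaneous collisions}

Under \eqref{concave}, two disjoint pairs $\{i,j\}$ and $\{i',j'\}$ almost surely do not collide at the same positive time; this is also part of the theorem in \cite{S}. Since triple collisions are excluded, the pairs would hold fixed ranks $\{k,k+1\}$ and $\{\ell,\ell+1\}$ shortly before such a time. While they do, the process
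\[
\Psi:=\frac{X_i-X_j}{(\sigma_k^2+\sigma_{k+1}^2)^{1/2}}+\ii\,\frac{X_{i'}-X_{j'}}{(\sigma_\ell^2+\sigma_{\ell+1}^2)^{1/2}}
\]
has $d\langle\Psi,\Psi\rangle=0$, so that $d\log|\Psi|=\re(d\Psi/\Psi)$ until $\Psi$ vanishes. Lemma~\ref{lm:mck}, applied from rational times as in Section~\ref{sec:pf3}, rules out the collision.

\appendix
\section{Remaining proofs}

\subsection{Proof of Lemma \ref{lm:mck}}\label{a:mck}

It is enough to treat the event with $\tau\le T$, for a fixed $T>q$. Since $\sigma^{-1}\mu$ is bounded, Girsanov's theorem gives an equivalent probability measure $\mathbb Q$ under which $X$ is a martingale on $[0,T]$. Stochastic integrals are unchanged. For positive integers $j$ and $r$, let
\[
\tau_j:=T\wedge\inf\{t\ge q:\xi(t)\le1/j\},\qquad
\theta_r:=\inf\{t\in[q,\tau):N(t)=r\}.
\]
The process $r-N(\cdot\wedge\tau_j\wedge\theta_r)$ is a nonnegative local martingale under $\mathbb Q$, so $\E^{\mathbb Q}[r-N(\tau_j\wedge\theta_r)]\le r$. By Fatou's lemma, almost surely
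\[
\liminf_{j\to\infty}\bigl(r-N(\tau_j\wedge\theta_r)\bigr)<\infty\qquad\text{for every }r.
\]
If $q<\tau\le T$ and $N(t)\to-\infty$ as $t\uparrow\tau$, then $\tau_j\uparrow\tau$ and $N$ is bounded above. So $\theta_r=\infty$ for some $r$, and for this $r$ the lower limit is infinite. \qed

\subsection{Proof of Propositions \ref{p1} and \ref{p2}}\label{a:p12}

Let $\tau$ be the first zero of $S$. We may assume $x_0\notin\mathcal Z$, since Proposition~\ref{p2} is trivial otherwise. By \eqref{dS}, on $[0,\tau)$,
\[
d\log S=\frac{2X'B}S\,dX+\frac{Q(\widetilde R-2)}S\,dt.
\]
If $\widetilde R\ge2$ and $\tau<\infty$, the integral of the first term must tend to $-\infty$ as $t\uparrow\tau$. Lemma~\ref{lm:mck} now gives Proposition~\ref{p1}.

For Proposition~\ref{p2}, put $z(t):=S(t)/(2c_0(T-t))$ for $t<T$. The function $G$ of \eqref{kappa} satisfies $2zG''(z)=-(\delta+2z)G'(z)$. By \eqref{dS}, the drift of $G(z(t))$ on $[0,\tau\wedge T)$ is therefore
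\[
\frac{(QR+2c_0z)G'(z)+2QzG''(z)}{2c_0(T-t)}
=\frac{G'(z)\,\bigl[Q(R-\delta)+2z(c_0-Q)\bigr]}{2c_0(T-t)}\le0.
\]
Since $0\le G\le1$, the process $G(z(\cdot))$, stopped when $S$ first falls to a level $\varepsilon>0$, is a supermartingale. Letting $\varepsilon\downarrow0$ gives
\[
\E\bigl[G(z(t))\,\one_{\{\tau>T\}}\bigr]\le G(z(0))=\kappa(c_0T;s(x_0),\delta),\qquad t<T.
\]
On $\{\tau>T\}$ we have $S(T)>0$, so $G(z(t))\to1$ as $t\uparrow T$. Hence $\PP(\tau>T)\le\kappa(c_0T;s(x_0),\delta)$, and this bound tends to zero as $T\to\infty$. \qed

\subsection{Proof of Lemma \ref{lm:sign}}\label{a:sign}

The number $\re(w/z)$ has the sign of $\re(w\bar z)$, which is real-linear in $z$. So it suffices to check $z=1$ and $z=\zeta$. Write $\lambda:=(a-c)/(2h)$, so that $\gamma=1+\ii\lambda/\rho$. Since $1/\zeta=(b-\ii\rho)/(a+b)$, we have
\[
p_1:=\re(\gamma\zeta)=\frac{b-\lambda}{b+c},\qquad p_2:=\re(\gamma/\zeta)=\frac{b+\lambda}{a+b}.
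\]
The four numbers to be checked are $h-p_1$, $hp_2-1$, $hp_1-1$ and $h-p_2$. From $-c\le\lambda\le a$ we get $p_1,p_2\le1<h$, which settles the first and the last. The other two are nonnegative by \eqref{avg}, because
\[
(b+c)(hp_1-1)=(a+b)(hp_2-1)=(m-2)b-\frac{a+c}2.
\]
This proves the lemma. \qed

\end{document}
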